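\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ts}{\widetilde{\sigma}}

\begin{document}
\title[Duality via poles of intertwining operators]{Duality for strongly commutative triples via poles of intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan's duality theorem for strongly commutative triples underlies the duality for generalized Gan-Gross-Prasad relevant pairs of $p$-adic general linear groups. We give a short proof, in which the order of the pole of a standard intertwining operator replaces the combinatorics of multisegments. The proof applies to all inner forms and all $\square$-irreducible representations, and so it also settles two conjectures of Chan. The combinatorial criterion for strong commutativity and the duality for relevant pairs follow as consequences.
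\end{abstract}

\maketitle

\section{Introduction}

The quotient branching problem asks which irreducible representations of $\mathrm{GL}_n$ are quotients of a given irreducible representation of $\mathrm{GL}_{n+1}$. Over a $p$-adic field, Chan's answer \cite{Ch22b} extends the relevant pairs of Gan-Gross-Prasad \cite{GGP20} and is phrased in terms of the strongly commutative triples of \cite{Ch22a}. The main theorem of \cite{Ch22a} is a duality for these triples. The purpose of this article is to give a short proof of it.

Sections \ref{ss der} and \ref{ss triples} recall the definitions. The duality is stated in Section \ref{ss duality}, and a numerical criterion in Section \ref{ss numerical}.

\subsection{Derivatives and integrals} \label{ss der}

Fix a central division algebra $D$ of dimension $d^2$ over a non-Archimedean local field $F$, and put $G_k=\mathrm{GL}_k(D)$. Representations are smooth and complex, and $n(V)=k$ means that $V$ is a representation of $G_k$. We write $\Irr$ for the set of irreducible representations of all the $G_k$. The block upper triangular parabolic subgroup of type $(k_1,\ldots,k_l)$ is $P_{k_1,\ldots,k_l}$, and its unipotent radical is $N_{k_1,\ldots,k_l}$. Parabolic induction $\times$ and Jacquet modules are normalized. A representation $\sigma\in\Irr$ is {\it $\square$-irreducible}, written $\sigma\in\Irr^{\square}$, if $\sigma\times\sigma$ is irreducible. This holds for essentially square-integrable representations \cite{Ze80, Ta90}.

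Throughout, $\sigma,\sigma'\in\Irr^{\square}$, $n=n(\sigma)$ and $n'=n(\sigma')$. We assume $n,n'\geq 1$, the other case being trivial. In any $G_k$ we abbreviate
\[ N=N_{k-n,n}, \qquad N'=N_{n',k-n'}, \qquad U=N_{n',k-n'-n,n}. \]

For $\pi\in\Irr$, the socles
\[ I^R_{\sigma}(\pi)=\mathrm{soc}(\pi\times\sigma), \qquad I^L_{\sigma'}(\pi)=\mathrm{soc}(\sigma'\times\pi) \]
are irreducible \cite{KKKO15, LM18}. They are called {\it integrals}. The {\it derivatives} are the irreducible representations determined by
\[ D^R_{\sigma}(\pi)\boxtimes\sigma\hookrightarrow\pi_N, \qquad \sigma'\boxtimes D^L_{\sigma'}(\pi)\hookrightarrow\pi_{N'}, \]
and they are zero when there is no such embedding. The embeddings are unique up to a scalar, and $D^R_\sigma(\pi)\cong\tau$ if and only if $\pi\cong I^R_\sigma(\tau)$, and likewise on the left. These facts are known \cite{LM22}, and they also come out of Lemma \ref{lem key} below.

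\subsection{Strongly commutative triples} \label{ss triples}

Let $n(\pi)=m+n$. Restrict the functions in $\sigma'\times\pi$ to $G_{n'+m}\times G_n$ and project their values to $\sigma'\boxtimes\pi_N$. After the usual normalization, this gives the top layer of the geometric lemma:
\[ s:(\sigma'\times\pi)_N\twoheadrightarrow \sigma'\dot{\times}\pi_N:=\mathrm{Ind}_{P_{n',m}\times G_n}^{G_{n'+m}\times G_n}(\sigma'\boxtimes\pi_N). \]

\begin{definition}[{\cite[Definition 1.1]{Ch22a}}]
Let $\pi\in\Irr$ and $\omega=I^L_{\sigma'}(\pi)$, and consider the composition
\begin{equation} \label{eqn def}
D^R_{\sigma}(\omega)\boxtimes\sigma\hookrightarrow\omega_N\hookrightarrow(\sigma'\times\pi)_N\stackrel{s}{\longrightarrow}\sigma'\dot{\times}\pi_N .
\end{equation}
The triple $(\sigma,\sigma',\pi)$ is {\it pre-RdLi-commutative} when $D^R_\sigma(\pi)$ and (\ref{eqn def}) are both non-zero. It is {\it strongly RdLi-commutative} when, in addition, the image of (\ref{eqn def}) lies in $(\sigma'\times D^R_\sigma(\pi))\boxtimes\sigma$. Exchanging left and right defines {\it pre-LdRi-commutative} and {\it strongly LdRi-commutative} triples. In both versions, the first entry gives the derivative and the second gives the integral.
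\end{definition}

\begin{theorem}[=Theorem \ref{thm strong}] \label{thm intro strong}
For all $\sigma,\sigma'\in\Irr^\square$, every pre-RdLi-commutative triple $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative.
\end{theorem}

This is \cite[Conjecture 1.2]{Ch22a}. Chan proved it for essentially square-integrable $\sigma$ and $\sigma'$.

\subsection{Duality} \label{ss duality}

The main theorem is the following.

\begin{theorem}[=Theorem \ref{thm strong}+Proposition \ref{prop dual}] \label{thm main}
Let $\sigma,\sigma'\in\Irr^\square$ and $\pi\in\Irr$, and put $\pi'=I^L_{\sigma'}\circ D^R_\sigma(\pi)$. The following are equivalent:
\begin{enumerate}
\item $(\sigma,\sigma',\pi)$ is pre-RdLi-commutative;
\item $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative;
\item $(\sigma',\sigma,\pi')$ is pre-LdRi-commutative;
\item $(\sigma',\sigma,\pi')$ is strongly LdRi-commutative.
\end{enumerate}
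\end{theorem}

If $D^R_\sigma(\pi)=0$, then $\pi'=0$ and all four conditions fail. For essentially square-integrable $\sigma$ and $\sigma'$, Theorem \ref{thm main} is Chan's duality \cite[Theorem 1.6]{Ch22a}. The equivalence of (2) and (4) in general is conjectured at the end of \cite[Section 9]{Ch22a}.

\subsection{A numerical criterion} \label{ss numerical}

Let $r(\sigma,V)$ be the order of the pole, at the trivial twist, of the standard intertwining operator from $\sigma\times V$ to $V\times\sigma$.

\begin{theorem}[=Theorem \ref{thm numerical}] \label{thm intro numerical}
If $D^R_\sigma(\pi)\neq0$, then $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative if and only if $r(\sigma,I^L_{\sigma'}(\pi))=r(\sigma,\pi)$.
\end{theorem}

For segments, this specializes to the criterion by $\eta$-invariants of \cite[Theorem 1.5]{Ch22a}; see Corollary \ref{cor eta}.

\subsection{Key ideas in the proof of Theorem \ref{thm intro strong}}

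As in \cite[Proposition 6.12]{Ch22a}, one has to exclude the part of the big derivative $\mathbb D_\sigma(\pi)=\Hom_{G_n}(\sigma,\pi_N)$ lying above $D^R_\sigma(\pi)$. We show that the pole order drops strictly on that part. The method is due to Kang-Kashiwara-Kim-Oh \cite{KKKO15}, and was brought to $p$-adic groups by Lapid-M\'inguez \cite{LM18}: one multiplies by a second copy of $\sigma$, and uses that the endomorphisms of $\sigma\times\sigma$ are scalars.

\subsection{Key ideas in the proof of Theorem \ref{thm main}}

By Theorem \ref{thm intro strong}, we may assume that $\omega=I^L_{\sigma'}(\pi)$ equals $I^R_\sigma(\pi')$. There are then four maps
\[ \pi'\boxtimes\sigma\stackrel{\iota}{\hookrightarrow}\omega_N\stackrel{p}{\twoheadrightarrow}\pi'\boxtimes\sigma, \qquad
\sigma'\boxtimes\pi\stackrel{\iota'}{\hookrightarrow}\omega_{N'}\stackrel{p'}{\twoheadrightarrow}\sigma'\boxtimes\pi . \]
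After passing to $\omega_U$, conditions (1) and (3) read $p'\iota\neq0$ and $p\iota'\neq0$. The point is that $\iota p$ is a limit, under unramified twists of $\sigma$, of polynomials in one central element of the Levi subgroup. It can therefore be moved past both $p'$ and $\iota'$, with the same result, and the two conditions coincide.

\subsection{Comparison with earlier work}

The only earlier proof of the duality known to us is the one in \cite[Sections 3--9]{Ch22a}. It enlarges a segment to a multisegment in order to obtain an irreducible pair, follows supporting orbits through a double induction, and ends with a case analysis of $\eta$-invariants. It also relies on the structure of big derivatives from \cite{Ch24}. Our proof of Theorem \ref{thm main} uses none of these tools, nor the classification of $\Irr$. Its inputs are the general facts listed in Section \ref{s prelim}.

Several steps have precedents. Separating the layers of the geometric lemma by central characters after a generic twist is the usual algebraic construction of intertwining operators \cite{Wa03, Da05}. The comparison of two embeddings into a triple product in Proposition \ref{prop dual} also occurs in \cite[Lemma 3.2 and Proposition 7.1]{Ch22a}. The integer $r$ is the counterpart of the invariant $\widetilde{\Lambda}$ for quiver Hecke algebras. There, additivity formulas like the one in Lemma \ref{lem key}(1) belong to the theory of normal sequences \cite{KK19}, and the analogue of Proposition \ref{prop dual}(1) is due to Kashiwara-Kim-Oh-Park \cite{KKOP22}. Pole orders for $p$-adic groups are studied by Droschl \cite{Dr25, Dr26}, whose results we do not use. Chan announces in \cite[Section 1.2]{Ch22a} a separate treatment of smooth duals, which we have not seen and which may overlap with Corollary \ref{cor contra}.

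\subsection{Organization}

Section \ref{s prelim} states the facts we quote. Section \ref{s strong} proves Theorem \ref{thm intro strong}, and Section \ref{s dual} completes the proof of Theorem \ref{thm main}. The rest consists of applications. Section \ref{s comb} gives the numerical and combinatorial criteria, and Section \ref{s ggp} treats relevant pairs.

\section{Preliminaries} \label{s prelim}

\subsection{Left and right versions}

Let $J$ be the anti-diagonal permutation matrix. The map $g\mapsto J\,{}^t(g^{-1})J$ is an isomorphism $\mathrm{GL}_k(D)\to\mathrm{GL}_k(D^{\mathrm{op}})$ which reverses the order of the blocks. Since $D$ is arbitrary, each statement below implies its {\it mirror image}, in which left and right are exchanged.

\subsection{The two adjunctions} \label{ss adj}

A map and the maps it induces on Jacquet modules are denoted by the same letter. The closed and the open cell in the geometric lemma \cite{BZ77} give natural maps
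\[ \ev:(V\times W)_{N_{n(V),n(W)}}\twoheadrightarrow V\boxtimes W, \qquad u:V\boxtimes W\hookrightarrow(W\times V)_{N_{n(V),n(W)}}, \]
the first being evaluation at the identity. Frobenius reciprocity and second adjointness (\cite{Be87}, \cite[VI.9]{Re10}) say that $\phi\mapsto\ev\circ\phi$ and $\phi\mapsto\phi\circ u$ are bijections
\begin{align*}
\Hom(X,V\times W)&\cong\Hom(X_{N_{n(V),n(W)}},V\boxtimes W),\\
\Hom(W\times V,X)&\cong\Hom(V\boxtimes W,X_{N_{n(V),n(W)}}).
\end{align*}

\subsection{Intertwining operators}

Let $\mathcal O=\mathbb C[t]_{(t)}$ and $K=\mathbb C(t)$. Let $V$ and $W$ be non-zero representations of finite length, and let $\widetilde W$ be $W\otimes_{\mathbb C}\mathcal O$ twisted by the character $g\mapsto(1+t)^{\mathrm{val}(\mathrm{Nrd}\,g)}$. By exactness, the modules built from $\widetilde W$ by induction and Jacquet functors are torsion-free over $\mathcal O$, and modulo $t$ they become the modules built from $W$. A $K$-linear map between their extensions to $K$ is called {\it integral} if it respects these $\mathcal O$-modules. It then has a {\it reduction} modulo $t$.

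The standard intertwining operator is a rational function of the twist \cite[Th\'eor\`eme IV.1.1]{Wa03}, so it is a map
\[ M_{W,V}:(\widetilde W\times V)\otimes_{\mathcal O}K\longrightarrow(V\times\widetilde W)\otimes_{\mathcal O}K . \]
Let $r(W,V)$ be the least $k$ for which $t^kM_{W,V}$ is integral. The reduction of $t^{r(W,V)}M_{W,V}$ is a non-zero map $R_{W,V}:W\times V\to V\times W$. With suitable Haar measures, the following standard properties hold (\cite[IV.1]{Wa03}, \cite[Lemma 2.3]{LM18}).
\begin{itemize}
\item[(M1)] $\ev\circ M_{W,V}\circ u=\mathrm{id}$. Hence $r(W,V)\geq0$, with equality if and only if $\ev\circ R_{W,V}\circ u\neq0$.
\item[(M2)] $M_{W,V}$ is functorial in $V$. Hence $r(W,V_1)\leq r(W,V)$ for every non-zero subquotient $V_1$ of $V$.
\item[(M3)] $M_{W,V_1\times V_2}=(1\times M_{W,V_2})\circ(M_{W,V_1}\times1)$. Hence $r(W,V_1\times V_2)\leq r(W,V_1)+r(W,V_2)$.
\item[(M4)] Twisting $V$ instead of $W$ gives the same pole order. The transpose of a standard intertwining operator is again one, so $r(W,V)=r(V^\vee,W^\vee)$.
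\end{itemize}
When $W=\sigma$, we write simply $M_V$, $R_V$ and $r(V)$. In mirror images, $r(\sigma,V)$ is replaced by $r(V,\sigma)$.

\subsection{Two results of Kang-Kashiwara-Kim-Oh}

For $G_k=\mathrm{GL}_k(D)$, the following are \cite[Corollary 2.4 and Lemma 2.8]{LM18} and the mirror image of \cite[Corollary 2.2]{LM18}.
\begin{itemize}
\item[(K1)] For $\tau\in\Irr$, the socle $I^R_\sigma(\tau)$ of $\tau\times\sigma$ is irreducible, equals the image of $R_\tau$, and is isomorphic to the cosocle of $\sigma\times\tau$. It occurs exactly once in each of these two products.
\item[(K2)] Let $V_1,V_2,V_3$ have finite length. Let $X\subset V_1\times V_2$ and $Y\subset V_2\times V_3$ be submodules with $V_1\times Y\subset X\times V_3$. Then some submodule $V\subset V_2$ satisfies $V_1\times V\subset X$ and $Y\subset V\times V_3$.
\end{itemize}

\section{From pre-commutativity to strong commutativity} \label{s strong}

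\subsection{Pole orders on the big derivative}

For $\pi\in\Irr$, let $\mathbb D_\sigma(\pi)=\Hom_{G_n}(\sigma,\pi_N)$, as in \cite{Ch24}. Thus $\mathbb D_\sigma(\pi)\boxtimes\sigma$ is the sum of all $G_n$-submodules of $\pi_N$ isomorphic to $\sigma$. In particular, $\mathbb D_\sigma(\pi)$ has finite length.

\begin{lemma} \label{lem key}
Let $\pi\in\Irr$, let $\tau$ be a simple submodule of $\mathbb D_\sigma(\pi)$, and put $Q=\mathbb D_\sigma(\pi)/\tau$.
\begin{enumerate}
\item $\tau$ is the only simple submodule, and $r(\pi)=r(\tau)+r(\sigma)$.
\item If $Q\neq0$, then $r(Q)<r(\tau)$.
\item $\pi$ is not a composition factor of $Q\times\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be either $\tau$ or $\mathbb D_\sigma(\pi)$, and let $\phi:\sigma\times Z\to\pi$ correspond to $Z\boxtimes\sigma\hookrightarrow\pi_N$ under second adjointness. Then $\phi(\sigma\times V)=\pi$ for every non-zero submodule $V\subset Z$. So (K2), applied with $X=\ker\phi$, gives
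\begin{equation} \label{eqn nonzero}
(\phi\times1)(\sigma\times Y)\neq0 \quad\text{for every non-zero submodule } Y\subset Z\times\sigma .
\end{equation}
By (M2) and (M3), on $\ts\times\sigma\times Z$ we have
\begin{equation} \label{eqn braid}
M_\pi\circ(1\times\phi)=(\phi\times1)\circ(1\times M_Z)\circ(M_\sigma\times1).
\end{equation}
Since $\sigma\times\sigma$ is irreducible, $R_\sigma$ is a non-zero scalar $c$. The map $R_\pi\circ(1\times\phi)$ is non-zero because $\phi$ is onto, and $(\phi\times1)\circ(1\times R_Z)$ is non-zero by (\ref{eqn nonzero}). Comparing leading terms in (\ref{eqn braid}), we get
\[ r(\pi)=r(Z)+r(\sigma), \qquad R_\pi\circ(1\times\phi)=c\,(\phi\times1)\circ(1\times R_Z). \]
In particular, $r(\mathbb D_\sigma(\pi))=r(\tau)=r(\pi)-r(\sigma)$.

Now take $Z=\mathbb D_\sigma(\pi)$. The second identity shows that $\phi\times1$ kills $\sigma\times R_Z(\ker\phi)$, so $R_Z(\ker\phi)=0$ by (\ref{eqn nonzero}). Since $\sigma\times Z=\ker\phi+\sigma\times\tau$, we obtain
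\[ 0\neq\mathrm{im}\,R_Z=R_Z(\sigma\times\tau)\subset\tau\times\sigma . \]
This cannot hold for two distinct simple submodules $\tau$, which proves (1). It also shows that $t^{r(Z)}M_Q$ has reduction zero, which proves (2). If $Q\neq0$, then
\[ r(Q\times\sigma)\leq r(Q)+r(\sigma)<r(\pi), \]
and (3) follows from (M2).
\end{proof}

Thus $\tau=D^R_\sigma(\pi)$. By second adjointness and (K1), an irreducible $\xi$ embeds in $\mathbb D_\sigma(\pi)$ if and only if $\pi\cong I^R_\sigma(\xi)$. Hence (1) and its mirror image show that $I^R_\sigma$ and $I^L_{\sigma'}$ are injective on $\Irr$.

\subsection{Strong commutativity}

\begin{theorem} \label{thm strong}
If $(\sigma,\sigma',\pi)$ is pre-RdLi-commutative, then it is strongly RdLi-commutative, and $D^R_\sigma\circ I^L_{\sigma'}(\pi)\cong I^L_{\sigma'}\circ D^R_\sigma(\pi)$.
\end{theorem}

\begin{proof}
Put $\omega=I^L_{\sigma'}(\pi)$ and $\kappa=D^R_\sigma(\omega)$, and let $\tau$ and $Q$ be as in Lemma \ref{lem key}. The space $\sigma'\dot\times\pi_N$ consists of functions with values in $\sigma'\boxtimes\pi_N$, and $G_n$ acts on their values. So (\ref{eqn def}) lands in $(\sigma'\times\mathbb D_\sigma(\pi))\boxtimes\sigma$, and it equals $h\boxtimes1$ for an embedding $h:\kappa\hookrightarrow\sigma'\times\mathbb D_\sigma(\pi)$.

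Suppose that $h(\kappa)\not\subset\sigma'\times\tau$. Then $\kappa$ embeds in $\sigma'\times Q$, and so
\[ \omega\hookrightarrow\kappa\times\sigma\hookrightarrow\sigma'\times Q\times\sigma . \]
Hence $\omega\cong I^L_{\sigma'}(\xi)$ for a composition factor $\xi$ of $Q\times\sigma$. The injectivity of $I^L_{\sigma'}$ gives $\xi\cong\pi$, against Lemma \ref{lem key}(3). Therefore $h(\kappa)\subset\sigma'\times\tau$. This is strong commutativity, and it gives $\kappa\cong I^L_{\sigma'}(\tau)$.
\end{proof}

\section{Duality for commutative triples} \label{s dual}

\subsection{A polynomial in a central element}

For $V\in\Irr$, use (K1) to factor $R_V$ as
\[ \sigma\times V\stackrel{q_V}{\twoheadrightarrow}I^R_\sigma(V)\stackrel{j_V}{\hookrightarrow}V\times\sigma, \]
and put
\[ \iota_V=q_V\circ u:V\boxtimes\sigma\to I^R_\sigma(V)_N, \qquad p_V=\ev\circ j_V:I^R_\sigma(V)_N\to V\boxtimes\sigma . \]
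Both maps are non-zero by Section \ref{ss adj}, so $\iota_V$ is injective and $p_V$ is surjective.

Fix a uniformizer $\varpi$ of $F$. Let $z$ be the central element $\varpi\cdot1_n$ of the last factor $G_n$ of the Levi subgroup. It acts on every Jacquet module for $N$ or $U$.

\begin{lemma} \label{lem central}
Let $S\subset\Irr$ be finite. There is a polynomial $f\in K[x]$ such that the following hold for all $V\in S$ and $k\in\mathbb Z$.
\begin{enumerate}
\item The operator $t^kf(z)$ is integral on $(V\times\ts)_N$ if and only if $k\geq r(V)$. In that case it is also integral on $(\ts\times V)_N$.
\item For $k\geq r(V)$, its two reductions induce, through $j_V$ and $q_V$ respectively, the same endomorphism of $I^R_\sigma(V)_N$. This endomorphism is $\iota_Vp_V$ if $k=r(V)$, and it is $0$ if $k>r(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $V\boxtimes\ts$, the element $z$ acts by $\lambda=c(1+t)^{dn}$, where $c\neq0$ is the value of the central character of $\sigma$ at $\varpi$. Consider any other layer of the geometric lemma for $(V\times\ts)_N$ or $(\ts\times V)_N$. There, only $i<n$ of the last $n$ coordinates come from $\ts$. Since the Jacquet modules of $V$ and $\sigma$ have finite length, $(1+t)^{-di}z$ is annihilated on this layer by a non-zero complex polynomial. So $z$ is annihilated by a polynomial whose roots lie in $\mathbb C\cdot(1+t)^{di}$, and are thus different from $\lambda$.

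Let $f$ be the product of these polynomials over all such layers and all $V\in S$, scaled so that $f(\lambda)=1$. Then $f(z)$ kills $\ker(\ev)$ and $\mathrm{coker}(u)$. By (M1), after extending scalars to $K$,
\[ (V\times\ts)_N=\mathrm{im}(M_V\circ u)\oplus\ker(\ev), \qquad (\ts\times V)_N=\mathrm{im}(u)\oplus\ker(\ev\circ M_V). \]
In both cases $f(z)$ is the identity on the first summand and zero on the second. That is,
\[ f(z)=M_V\circ u\circ\ev \ \text{ on } (V\times\ts)_N, \qquad f(z)=u\circ\ev\circ M_V \ \text{ on } (\ts\times V)_N . \]
So $t^{r(V)}f(z)$ is integral on both modules, with the non-zero reductions $j_V\circ\iota_V\circ\ev$ and $u\circ p_V\circ q_V$. This gives (1). Part (2) follows from
\[ (j_V\circ\iota_V\circ\ev)\circ j_V=j_V\circ(\iota_Vp_V), \qquad q_V\circ(u\circ p_V\circ q_V)=(\iota_Vp_V)\circ q_V . \qedhere \]
\end{proof}

\subsection{Dual pre-commutative triples}

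\begin{proposition} \label{prop dual}
Let $\tau\in\Irr$, $\pi=I^R_\sigma(\tau)$ and $\pi'=I^L_{\sigma'}(\tau)$.
\begin{enumerate}
\item We have $r(\tau)\leq r(\pi')$.
\item Suppose $I^L_{\sigma'}(\pi)\cong I^R_\sigma(\pi')$. Then the pre-RdLi-commutativity of $(\sigma,\sigma',\pi)$ and the pre-LdRi-commutativity of $(\sigma',\sigma,\pi')$ are each equivalent to $r(\tau)=r(\pi')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$ from Lemma \ref{lem central} for $S=\{\tau,\pi'\}$, and put $E=t^{r(\pi')}f(z)$.

\smallskip\noindent
{\bf Step 1: Two maps commuting with $E$.}
The maps $\pi'\hookrightarrow\sigma'\times\tau$ and $\tau\times\sigma'\twoheadrightarrow\pi'$ give $\mathcal O$-linear equivariant maps
\begin{align*}
\alpha&:(\pi'\times\ts)_{N'}\hookrightarrow(\sigma'\times\tau\times\ts)_{N'}\stackrel{\ev}{\longrightarrow}\sigma'\boxtimes(\tau\times\ts),\\
\beta&:\sigma'\boxtimes(\ts\times\tau)\stackrel{u}{\longrightarrow}(\ts\times\tau\times\sigma')_{N'}\twoheadrightarrow(\ts\times\pi')_{N'} .
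\end{align*}
The map $\alpha$ is onto. Indeed, it is the projection to the top layer of the geometric lemma, followed by the map induced from $\pi'_{N'}\twoheadrightarrow\sigma'\boxtimes\tau$.

From now on we pass to Jacquet modules for $U$, using $X_U=(X_N)_{N'}=(X_{N'})_N$. Then $\alpha$ and $\beta$ commute with $z$, hence with $E$. Since $E$ is integral on $(\pi'\times\ts)_U$ and $\alpha$ is onto, $E$ is integral on $(\tau\times\ts)_N$. Lemma \ref{lem central}(1) now gives (1).

\smallskip\noindent
{\bf Step 2: Reduction modulo $t$.}
Assume the hypothesis of (2), and identify both representations with $\omega$. Put $\iota=\iota_{\pi'}$ and $p=p_{\pi'}$. The mirror construction for $\omega=I^L_{\sigma'}(\pi)$ gives
\[ \iota':\sigma'\boxtimes\pi\hookrightarrow\omega_{N'}, \qquad p':\omega_{N'}\twoheadrightarrow\sigma'\boxtimes\pi . \]
Since $I^L_{\sigma'}$ is injective and $\pi$ occurs once in $\tau\times\sigma$ and in $\sigma\times\tau$, the spaces
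\[ \Hom(\omega,\sigma'\times(\tau\times\sigma)), \qquad \Hom((\sigma\times\tau)\times\sigma',\omega) \]
have dimension at most one. So the embeddings of $\omega$ through $\pi'\times\sigma$ and through $\sigma'\times\pi$ are proportional, and so are the surjections onto $\omega$ through $\sigma\times\pi'$ and through $\pi\times\sigma'$. By the naturality of $\ev$ and $u$, after rescaling $p'$ and $\iota'$ the reductions $\bar\alpha$ and $\bar\beta$ satisfy
\[ \bar\alpha\circ j_{\pi'}=(1\boxtimes j_\tau)\circ p', \qquad q_{\pi'}\circ\bar\beta=\iota'\circ(1\boxtimes q_\tau). \]
In other words, $\bar\alpha$ restricts to $p'$, and $\bar\beta$ descends to $\iota'$.

By Lemma \ref{lem central}(2), both reductions of $E$ induce $\iota p$ on $\omega_N$. Both also induce one and the same endomorphism $e$ of $\pi_N$, and $e\neq0$ if and only if $r(\tau)=r(\pi')$. Step 1 therefore gives
\[ p'\circ\iota p=(1\boxtimes e)\circ p', \qquad \iota p\circ\iota'=\iota'\circ(1\boxtimes e). \]
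As $p,p'$ are surjective and $\iota,\iota'$ are injective, we conclude that
\begin{equation} \label{eqn equiv}
p'\iota\neq0\iff r(\tau)=r(\pi')\iff p\iota'\neq0 .
\end{equation}

\smallskip\noindent
{\bf Step 3: Comparison with the definition.}
By Frobenius reciprocity, (\ref{eqn def}) is non-zero if and only if its composition with evaluation at the identity is non-zero. The map $s$ followed by this evaluation sends a function in $\sigma'\times\pi$ to the class in $\sigma'\boxtimes\pi_N$ of its value at the identity. On $\omega$, this is the map $p'$. So $(\sigma,\sigma',\pi)$ is pre-RdLi-commutative if and only if $p'\iota\neq0$. By the mirror argument, $(\sigma',\sigma,\pi')$ is pre-LdRi-commutative if and only if $p\iota'\neq0$. Now (\ref{eqn equiv}) gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume $\tau=D^R_\sigma(\pi)\neq0$. Theorem \ref{thm strong} and its mirror image give (1)$\Leftrightarrow$(2) and (3)$\Leftrightarrow$(4). They also show that each of (1) and (3) implies $I^L_{\sigma'}(\pi)\cong I^R_\sigma(\pi')$. Hence (1)$\Leftrightarrow$(3) by Proposition \ref{prop dual}(2).
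\end{proof}

\section{Numerical and combinatorial commutations} \label{s comb}

\subsection{The criterion by pole orders}

\begin{theorem} \label{thm numerical}
Let $\pi\in\Irr$ with $D^R_\sigma(\pi)\neq0$. Then $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative if and only if $r(I^L_{\sigma'}(\pi))=r(\pi)$.
\end{theorem}

\begin{proof}
Put $\tau=D^R_\sigma(\pi)$, $\pi'=I^L_{\sigma'}(\tau)$ and $\omega=I^L_{\sigma'}(\pi)$. By Theorem \ref{thm strong} and Proposition \ref{prop dual}, strong commutativity means that $D^R_\sigma(\omega)\cong\pi'$ and $r(\pi')=r(\tau)$. Given the first condition, the second is equivalent to $r(\omega)=r(\pi)$, by Lemma \ref{lem key}(1).

It remains to show that $r(\omega)=r(\pi)$ implies $D^R_\sigma(\omega)\cong\pi'$. By second adjointness, the surjection $\sigma\times\tau\times\sigma'\twoheadrightarrow\pi\times\sigma'\twoheadrightarrow\omega$ gives a non-zero map $\tau\times\sigma'\to\mathbb D_\sigma(\omega)$. So the cosocle $\pi'$ of $\tau\times\sigma'$ is a composition factor of $\mathbb D_\sigma(\omega)$. Moreover,
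\[ r(\pi')\geq r(\tau)=r(\pi)-r(\sigma)=r(\omega)-r(\sigma)=r(D^R_\sigma(\omega)). \]
Lemma \ref{lem key}(2) and (M2) now force $\pi'\cong D^R_\sigma(\omega)$.
\end{proof}

\subsection{$\eta$-invariants}

Fix a cuspidal $\rho$, and let $\nu_\rho$ be the positive power of $|\mathrm{Nrd}|$ for which $\rho\times\nu_\rho\rho$ is reducible. For a segment $\Delta=[a,b]=\{\nu_\rho^a\rho,\ldots,\nu_\rho^b\rho\}$, let $\St(\Delta)$ be the essentially square-integrable quotient of $\nu_\rho^a\rho\times\cdots\times\nu_\rho^b\rho$. In triples and in subscripts of $D$ and $I$, we write $\Delta$ for $\St(\Delta)$.

In this subsection, $\sigma=\St(\Delta)$ and $\sigma_c=\St([c,b])$ for $a\leq c\leq b$. Following \cite{Ch22a}, let $\varepsilon_c(\pi)$ be the largest $k$ with $(D^R_{\sigma_c})^k(\pi)\neq0$, and put $\eta_\Delta(\pi)=(\varepsilon_c(\pi))_{a\leq c\leq b}$. Its mirror image is denoted by $\eta^L_\Delta$. We need three facts from the classification \cite{Ze80, Ta90, LM16}.
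\begin{itemize}
\item[(Z1)] Every product of representations $\sigma_c$ is irreducible.
\item[(Z2)] The non-zero two-block Jacquet modules of $\St([x,y])$ are the modules $\St([w,y])\boxtimes\St([x,w-1])$.
\item[(Z3)] An irreducible representation with cuspidal support $[c,b]$ embeds in $V\times\sigma_{c'}$ for some $V$ of finite length and some $c\leq c'\leq b$.
\end{itemize}
By (Z1), products of the $\sigma_c$ are $\square$-irreducible and independent of the order. So by (K1), for $V\in\Irr$,
\begin{equation} \label{eqn iterated}
I^R_{\sigma_{c_l}}\circ\cdots\circ I^R_{\sigma_{c_1}}(V)=\mathrm{soc}(V\times\sigma_{c_1}\times\cdots\times\sigma_{c_l}),
\end{equation}
and the operators $I^R_{\sigma_c}$ commute.

\begin{lemma} \label{lem eta}
For $\pi\in\Irr$, we have $r(\pi)=\sum_{c=a}^b r(\sigma_c)\,\varepsilon_c(\pi)$. Moreover, every $r(\sigma_c)$ is positive.
\end{lemma}

\begin{proof}
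Taking derivatives for as long as possible, we write $\pi$ in the form (\ref{eqn iterated}) with $\eta_\Delta(V)=0$ and $c_1\leq\cdots\leq c_l$. No Jacquet module of $V$ has a composition factor $\xi'\boxtimes\xi$ with $\xi$ of cuspidal support $[c,b]$, where $a\leq c\leq b$. Otherwise, the decomposition by cuspidal support would give a quotient of this kind, and Frobenius reciprocity and (Z3) would contradict $\eta_\Delta(V)=0$.

Suppose that $\sigma_c$ embeds, for the action of the last block, in a layer of a two-block Jacquet module of $V\times\sigma_{c_1}\times\cdots\times\sigma_{c_l}$. Then
\[ \sigma_c\hookrightarrow\xi\times\St([c_1,y_1])\times\cdots\times\St([c_l,y_l]), \]
where $\xi\in\Irr$ comes from $V$, each $y_i\leq b$, and some factors may have size zero. By (Z2), the first factor of positive size is some $\sigma_{c'}$. It cannot be $\xi$, so it is one of the $\sigma_{c_i}$. The later segments lie in $[c_i,b]$, so they are empty, since the cuspidal support of $\sigma_c$ has no repetition. Thus the last block of the layer consists of one whole factor $\sigma_{c_i}$, and $c_i=c$.

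This has two consequences. First, $D^R_{\sigma_c}(\pi)\neq0$ only if $c$ is among the $c_i$. Since the $I^R_{\sigma_c}$ commute, $\varepsilon_c(\pi)$ is therefore the number of $i$ with $c_i=c$. Second, the same argument for $V\times\sigma$ shows that $\sigma$ does not embed in $\ker(\ev)\subset(V\times\sigma)_N$. Hence $\ev\circ R_V\circ u\neq0$, and $r(V)=0$ by (M1).

Next, let $\tau\in\Irr$ and $\phi:\sigma_c\times\tau\twoheadrightarrow I^R_{\sigma_c}(\tau)$. The identity (\ref{eqn braid}) holds for this $\phi$, with $Z=\tau$ and with $M_{\sigma_c}$ in place of $M_\sigma$. Here $R_{\sigma_c}$ is an isomorphism by (Z1), and $(\phi\times1)\circ(1\times R_\tau)\neq0$ by (K2). So $r(I^R_{\sigma_c}(\tau))=r(\tau)+r(\sigma_c)$, and the formula follows.

Finally, $R_{\sigma_c,\sigma_c}$ is a scalar, and $\ev\circ u=0$ for $\sigma_c\times\sigma_c$ because the open cell does not contain the identity. So $r(\sigma_c,\sigma_c)>0$ by (M1). For $c>a$ we have $\sigma=I^R_{[a,c-1]}(\sigma_c)$ by (Z2), and the mirror image of Proposition \ref{prop dual}(1) gives $r(\sigma,\sigma_c)\geq r(\sigma_c,\sigma_c)>0$.
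\end{proof}

We recover the remaining equivalences of \cite[Theorem 10.3]{Ch22a}.

\begin{corollary} \label{cor eta}
Let $\Delta,\Delta'$ be segments, $\pi\in\Irr$ and $\omega=I^L_{\Delta'}(\pi)$. The following are equivalent:
\begin{enumerate}
\item $(\Delta,\Delta',\pi)$ is strongly RdLi-commutative;
\item $D^R_\Delta(\pi)\neq0$ and $\eta_\Delta(\omega)=\eta_\Delta(\pi)$;
\item $D^R_\Delta(\omega)\neq0$ and $\eta^L_{\Delta'}(\omega)=\eta^L_{\Delta'}(D^R_\Delta(\omega))$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\pi\hookrightarrow V\times\sigma_c^{\times k}$, then $\omega\hookrightarrow\xi\times\sigma_c^{\times k}$ for a composition factor $\xi$ of $\sigma'\times V$, where $\sigma'=\St(\Delta')$. So $\varepsilon_c(\omega)\geq\varepsilon_c(\pi)$ for all $c$, by (\ref{eqn iterated}). By Lemma \ref{lem eta}, $\eta_\Delta(\omega)=\eta_\Delta(\pi)$ is then equivalent to $r(\omega)=r(\pi)$. Thus (1)$\Leftrightarrow$(2) follows from Theorem \ref{thm numerical}.

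Since $D^L_{\Delta'}(\omega)\neq0$, the mirror image of this equivalence shows that (3) holds if and only if $(\Delta',\Delta,D^R_\Delta(\omega))$ is strongly LdRi-commutative. By Theorem \ref{thm strong} and its mirror image, this condition and (1) each imply $D^R_\Delta(\omega)\cong I^L_{\Delta'}\circ D^R_\Delta(\pi)$. So they are equivalent by Theorem \ref{thm main}.
\end{proof}

\section{Duality for relevant pairs} \label{s ggp}

\subsection{Smooth duals}

By (K1), $I^L_{\sigma}(\pi)^\vee\cong I^R_{\sigma^\vee}(\pi^\vee)$. So smooth duals exchange left and right integrals, and hence also left and right derivatives.

\begin{corollary} \label{cor contra}
If $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative and $\pi'=I^L_{\sigma'}\circ D^R_\sigma(\pi)$, then $(\sigma'^\vee,\sigma^\vee,\pi'^\vee)$ is strongly RdLi-commutative.
\end{corollary}

\begin{proof}
Theorem \ref{thm main} and the mirror image of Theorem \ref{thm numerical} give $r(I^R_\sigma(\pi'),\sigma')=r(\pi',\sigma')$. By (M4), this says that $r(\sigma'^\vee,I^L_{\sigma^\vee}(\pi'^\vee))=r(\sigma'^\vee,\pi'^\vee)$. Since $D^R_{\sigma'^\vee}(\pi'^\vee)\neq0$, Theorem \ref{thm numerical} applies.
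\end{proof}

\subsection{Generalized Gan-Gross-Prasad relevant pairs}

Let $D=F$ and $\nu=|\det|$. Call a sequence of segments {\it ascending} if no segment precedes an earlier one in the sense of \cite{Ze80}. Following \cite[Section 12.1]{Ch22a}, a pair $(\pi,\pi')$ in $\Irr$ is {\it relevant} if there are ascending sequences $\Delta_1,\ldots,\Delta_k$ and $\Delta'_1,\ldots,\Delta'_l$ with the following property. Putting
\[ \pi_{i,j}=I^L_{\Delta'_j}\circ\cdots\circ I^L_{\Delta'_1}\circ D^R_{\Delta_i}\circ\cdots\circ D^R_{\Delta_1}(\nu^{1/2}\pi), \]
we have $\pi_{k,l}\cong\pi'$, and every triple $(\Delta_i,\Delta'_j,\pi_{i-1,j-1})$ is strongly RdLi-commutative. The passage from triples to pairs is the same as in \cite[Corollary 12.5]{Ch22a}.

\begin{corollary}
Relevance of $(\pi,\pi')$ is equivalent to relevance of $(\pi'^\vee,\pi^\vee)$.
\end{corollary}

\begin{proof}
By symmetry, one implication suffices. Let $(\pi,\pi')$ be relevant. Theorem \ref{thm strong} and induction on $j$ give $\pi_{i,j}\cong D^R_{\Delta_i}(\pi_{i-1,j})$. Define $\Delta^\vee$ by $\St(\Delta^\vee)=\St(\Delta)^\vee$. Then
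\[ D^R_{(\Delta'_j)^\vee}(\pi_{i,j}^\vee)\cong\pi_{i,j-1}^\vee, \qquad I^L_{\Delta_i^\vee}(\pi_{i,j}^\vee)\cong\pi_{i-1,j}^\vee , \]
and $((\Delta'_j)^\vee,\Delta_i^\vee,\pi_{i,j}^\vee)$ is strongly RdLi-commutative by Corollary \ref{cor contra}. The sequences $(\Delta'_l)^\vee,\ldots,(\Delta'_1)^\vee$ and $\Delta_k^\vee,\ldots,\Delta_1^\vee$ are ascending. After twisting by $\nu^{1/2}$, they lead from $\nu^{1/2}\pi_{k,l}^\vee=\nu^{1/2}\pi'^\vee$ to $\nu^{1/2}\pi_{0,0}^\vee=\pi^\vee$. So $(\pi'^\vee,\pi^\vee)$ is relevant.
\end{proof}

\end{document}
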